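\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\capa}{\mathfrak{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
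\newcommand{\conv}{\operatorname{conv}}

\title{Exponential Tail Minimax Risk Bounds for Every Reference Class\\ via Offset Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local and offset Rademacher complexities bound the excess risk of particular
estimators in misspecified regression. They do not determine how small the excess
risk can be made, since improper estimators may beat them by a power of the sample
size. Moreover, the excess risk of an improper estimator can be negative, so
guarantees in expectation need not come with guarantees in deviation.

We introduce a complexity measure, the offset capacity, and prove that it gives the
minimax excess risk when the input distribution is known, up to constant factors in
the risk and in the sample size $n$ and an additive term of order $1/n$. This holds
for every input distribution, every uniformly bounded reference class, convex or
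not, and every smooth strongly convex loss that leaves room for label noise. A single
estimator attains the bound with exponential tails. Consequently, any rate achievable
in expectation is achievable in deviation. When the input distribution is unknown,
$2n^2$ unlabeled points suffice to attain the worst-case offset capacity, which
determines the optimal distribution-free number of labels for every class. We show
that the unlabeled points cannot be dispensed with.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider the problem of finding the smallest excess risk that any estimator can
guarantee relative to a given class of predictors. The data
$S_n=(X_i,Y_i)_{i=1}^n$ are drawn independently from a distribution $P$ on
$\X\times\Y$, with input distribution $P_X$. Given a loss function $\ell$, the
\emph{risk} of a predictor $f$ is $R(f)=\E_{(X,Y)\sim P}\,\ell(f(X),Y)$. An estimator
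$\widehat f=\widehat f(S_n)$ is compared with a \emph{reference class} $\cG$ through
its \emph{excess risk}
\[
  \Ex_P(\widehat f,\cG)=R(\widehat f)-\inf_{g\in\cG}R(g).
\]
We assume nothing about the law of $Y$ given $X$, and we allow $\widehat f$ to be
\emph{improper}, that is, to take values outside $\cG$. We say that a bound has
\emph{exponential tails} if raising its confidence to $1-\delta$ costs an additive
term of order $\log(1/\delta)/n$.

When the regression function is known to lie in $\cG$, the answer is classical. Once
$P_X$ is fixed, the optimal rate is determined by the local metric entropy of $\cG$
\citep{lecam1973,birge1983,yangbarron1999}. Without this assumption, the general
theory consists of upper bounds. Local Rademacher complexities
\citep{bartlett2005,koltchinskii2006} control empirical risk minimization under the
Bernstein condition. Non-convex classes require improper estimators, which were
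analyzed for general classes by \citet{rakhlin2017}, \citet{liang2015} and
\citet{mendelson2019}. Our starting point is the work of \citet{kanade2022}, who
proved exponential-tail offset Rademacher complexity bounds for every estimator that
satisfies a geometric condition.

These results leave two questions open. The first is which property of $\cG$
determines the optimal excess risk. Matching lower bounds are available for
particular families, such as finite dictionaries \citep{tsybakov2003}, but the
literature has no counterpart to the role of the VC dimension in classification
(see \citealp{mathiasen2026}, for the sharpest result there).

The second question is whether exponential tails are harder to obtain than bounds in
expectation. Markov's inequality is unavailable because the excess risk can be
negative. Indeed, progressive mixtures \citep{audibert2007} and exponential weights
\citep{hogsgaard2026,lecuemendelson2013} are optimal in expectation and suboptimal in
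deviation.

We answer both questions for estimators that have access to $P_X$, or to
sufficiently many unlabeled inputs.

\subsection{Paper Outline and Summary of Main Results}

Let $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ be the inner product and norm of $L_2(P_X)$.
The \emph{offset capacity} of $\cG$ is
\[
  \capa_n=\sup_{\mu,\,\theta}\Big\{
  \E\sup_{g\in\cG}\Big[\ip{\theta}{g-\mu}-\tfrac12\|g-\mu\|^2\Big]
  -\frac1n\log\E\, e^{n\ip{\theta}{\theta'}}\Big\}.
\]
Here $\mu$ ranges over the convex hull of $\cG$, $\theta$ ranges over random functions
bounded by one, and $\theta'$ is an independent copy of $\theta$. The first term is an
offset average in which $\theta$ takes the place of the Rademacher signs. The second
term charges $\theta$ for the extent to which $n$ observations can distinguish it from
pure noise.

We prove that every estimator has worst-case expected excess risk at least of order
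$\capa_{cn}$, and that one estimator satisfies, for every $\delta$, with probability
at least $1-\delta$,
\[
  \Ex_P(\widehat f,\cG)\lesssim \capa_{n/c}+\frac{\log(2/\delta)}{n}.
\]
The constants depend on the loss alone, and there are no logarithmic factors in $n$.
The material is arranged as follows.

\begin{itemize}
\item Section~\ref{sec:background} reviews offset Rademacher complexity and the
second moment method.
\item Section~\ref{sec:main} contains the main results.
  \begin{itemize}
  \item Section~\ref{sec:defs} gives the assumptions and definitions.
  \item Section~\ref{sec:tool} states our main tool, Proposition~\ref{prop:tool}. It
  builds an estimator from the absence of second moment lower bounds.
  \item Sections~\ref{sec:upper} and~\ref{sec:lower} state the upper and lower bounds
  (Theorems~\ref{thm:upper} and~\ref{thm:lower}) and deduce that guarantees in
  expectation imply guarantees in deviation.
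  \item Section~\ref{sec:unlabeled} replaces knowledge of $P_X$ by unlabeled data
  (Theorem~\ref{thm:unlabeled}).
  \end{itemize}
\item Section~\ref{sec:examples} evaluates the offset capacity in examples. It
recovers the rates of aggregation, improves polynomially on Rademacher bounds for
large classes, and shows that our upper bounds fail without unlabeled data.
\item The proofs are in Sections~\ref{sec:proof-upper}--\ref{sec:proof-lower} and
Appendix~\ref{app}.
\end{itemize}

Our results are information-theoretic: we make no claim of computational efficiency.
We also do not characterize the optimal rate in the absence of unlabeled data, which
by Proposition~\ref{prop:separation} is a different quantity.

\subsection{Notation}

Throughout, $\cG$ is a non-empty class of measurable functions
$\X\to[-\frac12,\frac12]$, and estimators return functions $\X\to[-1,1]$. Other ranges
are handled by rescaling. We write $\conv(\cG)$ for the set of finite convex
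combinations of elements of $\cG$, $\cB$ for the set of measurable functions
$\X\to[-1,1]$, and $\mathcal P(P_X)$ for the set of distributions on $\X\times\Y$ with
input distribution $P_X$. For $\vartheta\in\cB$ and $v\in L_2(P_X)$, let
\[
  \Gamma_\vartheta(v)=\ip{\vartheta}{v}-\tfrac12\|v\|^2 .
\]
We denote by $Q_\vartheta$ the law of a pair $(X,\sigma)\in\X\times\{\pm1\}$ with
$X\sim P_X$ and $\E[\sigma\mid X]=\vartheta(X)$. Its density with respect to $Q_0$ is
$1+\sigma\vartheta(x)$. Unless stated otherwise, $c,c_1,c_2,\dots$ and the constants
in $\lesssim$ and $\asymp$ depend only on the parameter $K$ of
Definition~\ref{dfn:loss}. We follow the usual convention that the selections made in
constructing estimators are measurable.

\section{Background on Upper and Lower Bounds}
\label{sec:background}

The offset capacity combines the offset terms used in upper bounds with the second
moments used in lower bounds. We review each in turn.

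\subsection{Offset Rademacher Complexity}
\label{sec:bg-offset}

For independent random signs $\sigma_i$, the offset Rademacher complexity of
\citet{liang2015}, in the form used by \citet{kanade2022}, is
\[
  \mathfrak R^{\mathrm{off}}_n(P_X,\mathcal H,\gamma)
  =\E\sup_{h\in\mathcal H}\Big\{\frac1n\sum_{i=1}^n
  \big(\sigma_ih(X_i)-\gamma h(X_i)^2\big)-\gamma\|h\|^2\Big\}.
\]
Let $g^\star$ minimize the risk over $\cG$. An estimator satisfies the \emph{offset
condition} if its empirical risk is smaller than that of $g^\star$ by a fixed multiple
of their squared empirical distance. For such an estimator, with bounded range
$\mathcal F$ and a Lipschitz loss, \citet[Theorem 3.3]{kanade2022} show that with
probability at least $1-\delta$ the excess risk is at most a constant times
\begin{equation}\label{eq:krv}
  \mathfrak R^{\mathrm{off}}_n\big(P_X,\operatorname{star}(\mathcal F-g^\star),\gamma\big)
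  +\frac{\log(1/\delta)}{n}.
\end{equation}
Here $\gamma$ is a suitable constant and $\operatorname{star}$ denotes the star hull
around zero. This bound requires neither smoothness of the loss nor knowledge of
$P_X$. For convex classes, \citet{bartl2025} show that information about the
$L_2(P_X)$ metric allows Gaussian averages to replace Rademacher averages.

\paragraph{Limitations.}
These complexities measure how well $\cG$ fits the noise in a sample. An improper
estimator can compensate for its losses against $\cG$ by exploiting structure that
$\cG$ itself exploits only weakly. A related effect is known in weak learning, where
memorizing the sample already gives an advantage \citep{goldman1995}. Thus
\eqref{eq:krv} need not be a lower bound. For instance, for classes of entropy
$\varepsilon^{-p}$ with $p>2$, \citet{rakhlin2017} prove an upper bound of order
$n^{-1/p}$, while their lower bound construction gives $n^{-1/(p-1)}$.

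\subsection{The Second Moment Method}
\label{sec:bg-second}

Let $\theta$ be a random element of $\cB$. The likelihood ratio of the mixture
$\E\,Q_\theta^n$ with respect to $Q_0^n$ has second moment
$\E(1+\ip{\theta}{\theta'})^n\le\E e^{n\ip{\theta}{\theta'}}$. When this quantity is
small, $\theta$ is hard to detect. This is the standard route to lower bounds in
nonparametric testing \citep{ingster2003}.

We will use two consequences of the identity
$\ip{u}{v}^j=\ip{u^{\otimes j}}{v^{\otimes j}}$. First,
\begin{equation}\label{eq:moments}
  \E\ip{\theta}{\theta'}^j=\|\E\,\theta^{\otimes j}\|^2\in[0,1],
\end{equation}
so $\E e^{t\ip{\theta}{\theta'}}$ is at least one and is non-decreasing in $t\ge0$.
Second, expanding the exponential and applying the Cauchy--Schwarz inequality gives,
for finite measures $\nu,\nu'$ on $L_2(P_X)$,
\begin{equation}\label{eq:cs}
  \Big(\iint e^{t\ip{u}{v}}\,d\nu\,d\nu'\Big)^2
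  \le\iint e^{t\ip{u}{v}}\,d\nu\,d\nu\;\iint e^{t\ip{u}{v}}\,d\nu'\,d\nu' .
\end{equation}
The expansion converges absolutely for the finitely supported and Gaussian measures
to which we apply it.

\paragraph{Limitations.}
A second moment can be inflated by rare samples, so its being large does not by itself
provide a test. Even a test is not yet a predictor. Learning and testing against
random labels are known to be equivalent in binary classification
\citep{vadhan2017,kothari2018}, but those reductions lose polynomial factors.
Proposition~\ref{prop:tool} makes both steps at a constant cost.

\section{Main Results}
\label{sec:main}

We first define the offset capacity and state the tool that links it to estimation.
We then give the two matching bounds and their distribution-free version.

\subsection{Definitions}
\label{sec:defs}

\begin{definition}[Regular Loss]\label{dfn:loss}
Let $K\ge1$. A loss $\ell:[-1,1]\times\Y\to[0,\infty)$, with derivative $\ell'$ in its
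first argument, is \emph{$K$-regular} if the following two conditions hold.
\begin{enumerate}
\item For all $y\in\Y$ and $-1\le a'\le a\le1$, we have $|\ell'(a,y)|\le K$ and
\[
  K^{-1}(a-a')\le \ell'(a,y)-\ell'(a',y)\le K(a-a').
\]
\item There are labels $y_+,y_-\in\Y$ such that $\ell'(a,y_+)\le-1/K$ and
$\ell'(a,y_-)\ge1/K$ for all $a\in[-\frac12,\frac12]$.
\end{enumerate}
\end{definition}

From now on the loss is $K$-regular and risks are assumed finite. The squared loss
with $\Y=[-1,1]$ is $4$-regular, and the logistic loss with $\Y=\{\pm1\}$ is
$6$-regular. The second condition says that label noise is possible around every
element of $\cG$. It is used only for lower bounds.

Writing $\nabla R(f)(x)=\E[\ell'(f(x),Y)\mid X=x]$, the first condition gives, for
$f,f'\in\cB$,
\begin{equation}\label{eq:curvature}
\begin{gathered}
  \frac{1}{2K}\|f'-f\|^2\le R(f')-R(f)-\ip{\nabla R(f)}{f'-f}\le\frac K2\|f'-f\|^2,\\
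  \|\nabla R(f)-\nabla R(f')\|\le K\|f-f'\|.
\end{gathered}
\end{equation}

\begin{definition}[Offset Capacity]\label{dfn:capacity}
A \emph{signal} is a random element $\theta$ of $\cB$ that takes finitely many values.
For real $t>0$, its \emph{visibility} is
\[
  V_t(\theta)=\frac1t\log\E\,e^{t\ip{\theta}{\theta'}},
\]
where $\theta'$ is an independent copy of $\theta$. For $\mu\in\conv(\cG)$ and
$\vartheta\in\cB$, let $A_\mu(\vartheta)=\sup_{g\in\cG}\Gamma_\vartheta(g-\mu)$. The
\emph{offset capacity} of $\cG$ is
\[
  \capa_t=\capa_t(P_X,\cG)=\sup_{\mu\in\conv(\cG)}\ \sup_{\text{signals }\theta}
  \big\{\E A_\mu(\theta)-V_t(\theta)\big\}.
\]
\end{definition}

Under the squared loss, $2A_\mu(\vartheta)$ is the amount by which $\cG$ improves on
$\mu$ when the regression function is $\mu+\vartheta$. The offset capacity is
therefore large when $\cG$ profits from a perturbation that the data hardly reveal.
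The name comes from potential theory, in which $\E e^{t\ip{\theta}{\theta'}}$ is the
energy of the law of $\theta$.

We have $0\le\capa_t\le\frac12$. By Jensen's inequality $V_t$ is non-decreasing in
$t$, so $\capa_t$ is non-increasing in $t$.

\subsection{From Second Moment Inequalities to Estimators}
\label{sec:tool}

In the next proposition, $\Lambda(\vartheta)/m$ is a gain that we would like to
achieve over the zero predictor when the data come from $Q_\vartheta$. The hypothesis
says that no signal combines a large target with a small visibility.

\begin{proposition}\label{prop:tool}
Let $m\ge1$ be an integer, and let $\Lambda:\cB\to\R$ satisfy, for every signal
$\theta$,
\begin{equation}\label{eq:tool-hyp}
  \E\,e^{\Lambda(\theta)}\le\big(\E\,e^{m\ip{\theta}{\theta'}/128}\big)^{1/2}.
\end{equation}
Then there is an estimator $\widehat v:(\X\times\{\pm1\})^m\to\cB$, depending only on
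$m$, $P_X$ and $\Lambda$, such that for every $\vartheta\in\cB$,
\[
  \E_{Q_\vartheta^m}\exp\Big(\tfrac12\big[\Lambda(\vartheta)
  -m\,\Gamma_\vartheta(\widehat v)\big]\Big)\le2 .
\]
\end{proposition}

No regularity is required of $\Lambda$. The proof, given in
Section~\ref{sec:proof-tool}, uses reverse hypercontractivity and involves no uniform
convergence.

\subsection{Exponential-Tail Offset Capacity Bound}
\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every $P_X$, every $\cG$ and every $n\ge2$, there is an estimator $\widehat f$ with
the following property. For every $P\in\mathcal P(P_X)$ and every $\delta\in(0,1)$,
with probability at least $1-\delta$,
\[
  \Ex_P(\widehat f,\cG)\le c_2\Big(\capa_{n/c_1}(P_X,\cG)+\frac{\log(2/\delta)}{n}\Big).
\]
\end{theorem}

The estimator depends on $P_X$ but not on $\delta$. It aggregates a net of $\cG$ on
one half of the sample. On the other half, it corrects the result by applying
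Proposition~\ref{prop:tool} to the residuals. The proof is in
Section~\ref{sec:proof-upper}.

\subsection{Optimality for Every Class}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
Fix $P_X$, $\cG$ and $n\ge1$, and let $N=432K^6n$. Let $\widehat f$ be any estimator
based on $n$ observations, possibly randomized and depending on $P_X$.
\begin{enumerate}
\item If $\E\,\Ex_P(\widehat f,\cG)\le\varepsilon$ for all $P\in\mathcal P(P_X)$, then
$\capa_N(P_X,\cG)\le4K\varepsilon$.
\item If $\P(\Ex_P(\widehat f,\cG)\le\varepsilon)\ge\delta>0$ for all
$P\in\mathcal P(P_X)$, then
\[
  \capa_N(P_X,\cG)\le4K\varepsilon+\frac{4\log(1/\delta)}{N}.
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof-lower}. By the second part, the worst-case
probability of beating the offset capacity by a large constant factor is
exponentially small in $N\capa_N$. Combining the two theorems gives the following.

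\begin{corollary}\label{cor:conversion}
Suppose that some estimator based on $n$ observations has excess risk at most
$\varepsilon$ over $\mathcal P(P_X)$, either in expectation or with probability $1/2$.
Then the estimator of Theorem~\ref{thm:upper}, based on $c_3n$ observations,
satisfies, for all $P\in\mathcal P(P_X)$ and $\delta\in(0,1)$, with probability at
least $1-\delta$,
\[
  \Ex_P(\widehat f,\cG)\lesssim\varepsilon+\frac{\log(2/\delta)}{n}.
\]
The hypothesis and the conclusion may concern different $K$-regular losses.
\end{corollary}

In particular, for regular losses and up to constant factors in the risk and the
sample size, Theorem~\ref{thm:upper} is at least as strong as the supremum of
\eqref{eq:krv} over $g^\star\in\cG$.

\begin{remark}
If $\cG$ is convex, the sample size need not be changed. For $0<a\le1$ we have
$A_\mu(a\vartheta)\ge a^2A_\mu(\vartheta)$ and $V_{t/a^2}(a\theta)=a^2V_t(\theta)$.
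Hence $t\capa_t$ is non-decreasing, and $\capa_{n/c}\asymp\capa_n\asymp\capa_{cn}$.
\end{remark}

\subsection{Distribution-Free Bounds with Unlabeled Data}
\label{sec:unlabeled}

Let $\overline\capa_t(\cG)=\sup_{P_X}\capa_t(P_X,\cG)$. The following theorem is proved
in Appendix~\ref{app:unlabeled}.

\begin{theorem}\label{thm:unlabeled}
For every $\cG$ and $n\ge2$, there is an estimator $\widehat f$ based on $n$ labeled
and at most $2n^2$ unlabeled observations with the following property. For every
distribution $P$ on $\X\times\Y$ and every $\delta\in(0,1)$, with probability at least
$1-\delta$,
\[
  \Ex_P(\widehat f,\cG)\lesssim\overline\capa_{n/c_1}(\cG)+\frac{\log(2/\delta)}{n}.
\]
\end{theorem}

An estimator that knows $P_X$ can generate its own unlabeled data.
Theorem~\ref{thm:lower} therefore gives a matching lower bound in terms of
$\overline\capa_N(\cG)$, however many unlabeled points are available. Thus
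$\overline\capa$ determines the number of labels needed to compete with $\cG$ under
an arbitrary distribution.

\section{Examples}
\label{sec:examples}

To bound the offset capacity from below, it suffices to exhibit a signal. Our upper
bounds all follow from one lemma, which says that a signal of small visibility has
little energy in any fixed low-dimensional subspace.

\begin{lemma}\label{lem:quadratic}
Let $\Pi_j$ be finitely many projections onto mutually orthogonal subspaces of
$L_2(P_X)$, of finite dimensions $d_j$, and let $s_j\in[0,\frac12]$. Every signal
$\theta$ satisfies
\[
  \E\sum_js_j\|\Pi_j\theta\|^2
  \le\frac2t\log\E\exp\Big(\frac t2\sum_js_j\|\Pi_j\theta\|^2\Big)
  \le V_t(\theta)+\frac{2}{3t}\sum_js_j^2d_j .
\]
\end{lemma}

\begin{proof}
The first inequality is Jensen's. Let $\zeta,\zeta'$ be centered Gaussian vectors with
covariance $t^{-1}\sum_js_j\Pi_j$, independent of each other and of $\theta$. The
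exponential moment in the statement equals $\E e^{t\ip{\zeta}{\theta}}$. Moreover,
$\E e^{t\ip{\zeta}{\zeta'}}=\prod_j(1-s_j^2)^{-d_j/2}\le\exp(\frac23\sum_js_j^2d_j)$.
Now apply \eqref{eq:cs}.
\end{proof}

\subsection{Aggregation}

Suppose that $\cG$ lies in a union of $M$ linear spaces of dimension at most $d$. Let
$\Pi^{(i)}$ project onto the span of $\mu$ and the $i$-th space. Then
$A_\mu(\theta)\le\max_i\frac12\|\Pi^{(i)}\theta\|^2$. Bounding the exponential of the
maximum by the sum of the exponentials, and applying Lemma~\ref{lem:quadratic} to each
term, gives
\[
  \overline\capa_n(\cG)\le\frac{2\log M+(d+1)/6}{n}.
\]
This recovers the rate $\log(M)/n$ of model selection aggregation, and the rate
$k\log(em/k)/n$ for bounded $k$-sparse combinations of $m$ functions.

The offset capacity also separates dictionaries that Rademacher averages do not. Let
$n$ be large and $\beta=n^{-3/4}$, and consider two classes, each under the uniform
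distribution. The class $\cG_1$ consists of all $\{\pm\beta\}$-valued functions on
$2n$ points. The class $\cG_2$ consists of the functions $\pm\beta\chi$, where $\chi$
is a Walsh character of $\{\pm1\}^{2n-1}$. Both classes have $4^n$ elements. Both have
offset Rademacher complexity of order $\beta$, because they typically shatter a
constant fraction of the sample. However,
\[
  \capa_n(P_X,\cG_1)\le\frac3n,\qquad
  \capa_n(P_X,\cG_2)\ge\beta-\frac{\beta^2}{2}-\frac1n .
\]
For the first bound, use $A_\mu(\theta)\le2\beta\|\theta\|\le s\|\theta\|^2+\beta^2/s$
and Lemma~\ref{lem:quadratic} with $s=n^{-1/2}/2$. For the second, take $\mu=0$ and
$\theta$ uniform on $\beta^{-1}\cG_2$, so that
$\E e^{n\ip{\theta}{\theta'}}\le1+(e/4)^n$.

\subsection{Large Nonparametric Classes}

The next result is proved in Appendix~\ref{app:widths}.

\begin{proposition}\label{prop:widths}
Let $B,p>0$ with $p\neq4$. Suppose that, for every $j\ge0$, the class $\cG$ lies within
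$L_2(P_X)$ distance $B2^{-j/p}$ of a subspace of dimension at most $2^j$. Then, with
constants depending on $B$ and $p$,
\[
  \capa_n(P_X,\cG)\lesssim\psi_n=
  \begin{cases}n^{-2/(p+2)},&p<4,\\ n^{-1/(p-1)},&p>4.\end{cases}
\]
If $\cG$ is a centered ball in the H\"older space $C^s([0,1]^d)$ and $p=d/s\ne4$, then
$\overline\capa_n(\cG)\asymp\psi_n$, with constants depending on the ball.
\end{proposition}

The offset Rademacher complexity of a H\"older ball under the uniform distribution is
at least of order $n^{-1/p}$, as one sees by placing bumps on $n$ cubes. For $p>2$,
the rate $\psi_n$ is polynomially smaller. With unlabeled data, the well-specified
rate $n^{-2/(p+2)}$ thus survives misspecification for all $p<4$, whereas the upper
bound of \citet{rakhlin2017} gives it for $p<2$. For $p>4$, the exponent is the one in
their lower bound.

\subsection{Necessity of Unlabeled Data}

In agnostic binary classification, unlabeled data do not improve the worst-case rate;
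see \citet{bendavid2008} for a discussion. In regression they can, as we prove in
Appendix~\ref{app:separation}.

\begin{proposition}\label{prop:separation}
Consider the squared loss with $\Y=[-1,1]$. For every $n\ge2$, there is a finite class
$\cG$ with the following two properties.
\begin{enumerate}
\item $\overline\capa_t(\cG)\lesssim1/t$ for all $t\le n$.
\item Every estimator that sees only $n$ labeled observations satisfies
$\E\,\Ex_P(\widehat f,\cG)\ge n^{-5/6}/2$ for some $P$.
\end{enumerate}
\end{proposition}

For this class, Theorem~\ref{thm:unlabeled} gives excess risk of order
$\log(2/\delta)/n$.

\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:proof-upper}

Set
\[
  m=\lfloor n/2\rfloor,\qquad k=\frac{m}{2^{13}K^4},\qquad
  \varepsilon=\capa_k+\frac1k .
\]
The argument has three steps.
\begin{enumerate}
\item We show that a net of $\cG$ at scale $\sqrt\varepsilon$ has few points near any
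given function.
\item We aggregate the net. The aggregate beats any fixed net point by a multiple of
their squared distance, up to an error with exponential tails.
\item We use Proposition~\ref{prop:tool} to recover the gain available within a cell
of the net. The margin from the second step pays for not knowing which cell is best.
\end{enumerate}

\begin{remark}
Treating a net and its cells separately is the idea behind the aggregation of leaders
of \citet{rakhlin2017}, who minimize the empirical risk within each cell. Our second
step is a variant of $Q$-aggregation \citep{dai2012}, analyzed as in
\citet{lecuerigollet2014}. See \citet{mourtada2023} for related localized bounds.
\end{remark}

We first rewrite the definition of the offset capacity in exponential form.

\begin{lemma}\label{lem:energy}
For every $t\ge k$, every $\mu\in\conv(\cG)$ and every signal $\theta$,
\[
  \E\,e^{tA_\mu(\theta)/4}\le e^{2t\varepsilon}
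  \big(\E\,e^{t\ip{\theta}{\theta'}}\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $I=\E e^{t\ip{\theta}{\theta'}}\ge1$. For integers $j\ge0$, let $p_j$ be the
probability that $j\le tA_\mu(\theta)<j+1$. If $p_j>0$, conditioning on this event
gives a signal $\theta_j$, and Definition~\ref{dfn:capacity} shows that
$tV_t(\theta_j)\ge j-t\capa_t$. The exponential is positive, so
$I\ge p_j^2e^{j-t\capa_t}$. Therefore
\[
  \E\,e^{tA_\mu(\theta)/4}\le1+\sum_{j\ge0}e^{(j+1)/4}p_j
  \le\Big(1+\frac{e^{1/4}}{1-e^{-1/4}}\Big)e^{t\capa_t/2}I^{1/2}
  \le e^{2+t\capa_t/2}I^{1/2}.
\]
The claim follows because $\capa_t+1/t\le\varepsilon$.
\end{proof}

\paragraph{Discretization step.}
The following lemma plays the role of Sudakov's minoration.

\begin{lemma}\label{lem:kraft}
If the pairwise distances in $\cN\subseteq\cG$ exceed $16\sqrt\varepsilon$, then
\begin{equation}\label{eq:kraft}
  \sum_{g\in\cN}e^{-2k\|g-f\|^2}\le2\qquad\text{for all }f\in L_2(P_X).
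\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider finite non-empty $\cN$. Denote the sum by $Z(f)$. Projecting
$f$ onto $\conv(\cN)$ increases none of the distances, so $Z$ attains its global
maximum at some $\mu\in\conv(\cN)$. Draw $g\in\cN$ with probability
$e^{-2k\|g-\mu\|^2}/Z(\mu)$ and let $\theta=g-\mu$, which is a signal.

As for Gaussian measures on lattices \citep{banaszczyk1995}, maximality makes $\theta$
sub-Gaussian: the inequality $Z(\mu+v)\le Z(\mu)$ reads
$\E e^{4k\ip{\theta}{v}}\le e^{2k\|v\|^2}$. Taking $v=\theta'/4$ gives
\[
  \E\,e^{k\ip{\theta}{\theta'}}\le\E\,e^{k\|\theta\|^2/8}.
\]
On the other hand, $A_\mu(\theta)\ge\frac12\|\theta\|^2$. Lemma~\ref{lem:energy} with
$t=k$ yields
\[
  \E\,e^{k\|\theta\|^2/8}\le e^{2k\varepsilon}\big(\E\,e^{k\|\theta\|^2/8}\big)^{1/2}.
\]
Hence $\E\|\theta\|^2\le32\varepsilon$ by Jensen's inequality, and so
$\|g-\mu\|\le8\sqrt\varepsilon$ with probability at least $1/2$. At most one point of
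$\cN$ is this close to $\mu$, and its probability is at most $1/Z(\mu)$. Thus
$Z(\mu)\le2$.
\end{proof}

The diameter of $\cG$ is at most one, so every such set has at most $2e^{2k}$ points.
Fix a maximal one, $\cN$. Every element of $\cG$ is then within $16\sqrt\varepsilon$ of
$\cN$. For the analysis only, fix $g_1\in\cG$ and choose $g_0\in\cN$ with
$\|g_1-g_0\|\le16\sqrt\varepsilon$.

\paragraph{Aggregation step.}
Let $P_m$ be the empirical measure of the first $m$ observations, and write
$\ell_f(x,y)=\ell(f(x),y)$. For a probability vector $w$ on $\cN$, let
$f_w=\sum_gw_gg$ and $U(w)=\sum_gw_g\|g-f_w\|^2$. With $\kappa=1/(8K)$, let
$\widehat w$ minimize $P_m\ell_{f_w}+\kappa U(w)$. Put $f=f_{\widehat w}$ and
$D=\|f-g_0\|$.

The derivative of the objective at $\widehat w$, in the direction of the vertex $g_0$,
is non-negative. That is,
\[
  P_m\big[\ell'(f(X),Y)(g_0-f)(X)\big]+\kappa\big(D^2-U(\widehat w)\big)\ge0 .
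\]
Define $\phi_w=\ell_{f_w}-\ell_{g_0}+\frac1{2K}(f_w-g_0)^2$. By strong convexity, the
last display implies $P_m\phi_{\widehat w}\le\kappa(D^2-U(\widehat w))$. We also have
$P\phi_{\widehat w}=R(f)-R(g_0)+4\kappa D^2$ and
$U(\widehat w)+D^2=\sum_g\widehat w_g\|g-g_0\|^2$. Together these give
\begin{equation}\label{eq:stage1}
  R(f)-R(g_0)+\frac{D^2}{4K}\le Z_1:=\sup_w\Big\{(P-P_m)\phi_w
  -\kappa\sum_{g}w_g\|g-g_0\|^2\Big\}.
\end{equation}

We bound $Z_1$ by the contraction principle, in the following form
\citep[proof of Theorem 4.12]{ledoux1991}. If $\Psi$ is convex and non-decreasing, each
$\varphi_i$ is $L$-Lipschitz and vanishes at zero, and $b$ is a bounded function on a
bounded set $T\subset\R^m$, then
\[
  \E\Psi\Big(\sup_{u\in T}\Big\{\sum_i\sigma_i\varphi_i(u_i)+b(u)\Big\}\Big)
  \le\E\Psi\Big(\sup_{u\in T}\Big\{L\sum_i\sigma_iu_i+b(u)\Big\}\Big).
\]
At each $(x,y)$, $\phi_w$ is a $2K$-Lipschitz function of $(f_w-g_0)(x)$ that vanishes
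at zero. Let $\lambda=m/(2^8K^3)$. Symmetrization and contraction give
\[
  \E e^{\lambda Z_1}\le\E\exp\Big(\lambda\sup_w\sum_gw_g\Big\{
  \frac{4K}{m}\sum_{i=1}^m\sigma_i(g-g_0)(X_i)-\kappa\|g-g_0\|^2\Big\}\Big).
\]
The supremum is attained at a vertex. We bound the maximum over the vertices by a sum
and use $\cosh x\le1+x^2$ for $|x|\le1$. With \eqref{eq:kraft}, this yields
\begin{equation}\label{eq:Z1}
  \E e^{\lambda Z_1}\le\sum_{g\in\cN}
  \exp\Big(\Big(\frac{16K^2\lambda^2}{m}-\lambda\kappa\Big)\|g-g_0\|^2\Big)
  =\sum_{g\in\cN}e^{-2k\|g-g_0\|^2}\le2 .
\end{equation}

\paragraph{Correction step.}
Condition on the first $m$ observations. With $t=2^{13}m$ and $a=2^{-10}$, define
\[
  \Lambda(\vartheta)=\log\sum_{g\in\cN}\frac12e^{-2k\|g-f\|^2}
  \exp\Big(\frac t4A_g(a\vartheta)-2t\varepsilon\Big).
\]
Apply Lemma~\ref{lem:energy} to the signal $a\theta$ and to each center $g\in\cN$.
Since $ta^2=m/128$, the bound \eqref{eq:kraft} shows that $\Lambda$ satisfies
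\eqref{eq:tool-hyp}. Keeping only the term $g=g_0$, and using $ta/4=2m$,
$\|g_1-g_0\|^2\le256\varepsilon$ and $\log2\le t\varepsilon$, we get
\begin{equation}\label{eq:Lambda-lower}
  \Lambda(\vartheta)\ge2m\ip{\vartheta}{g_1-g_0}-2kD^2-35t\varepsilon .
\end{equation}

For each of the next $m$ observations, draw a sign $\sigma_i$ with conditional mean
$-\ell'(f(X_i),Y_i)/K$. The pairs $(X_i,\sigma_i)$ are independent with law
$Q_\vartheta$, where $\vartheta=-\nabla R(f)/K\in\cB$. Let $\widehat v$ be the
estimator of Proposition~\ref{prop:tool} computed from these pairs, and set
\[
  \widehat f=f+\widehat v/2\in\cB,\qquad
  Z_2=\frac{K}{2m}\big(\Lambda(\vartheta)-m\Gamma_\vartheta(\widehat v)\big).
\]
The proposition gives $\E e^{mZ_2/K}\le2$. As $\lambda\le m/K$, Jensen's inequality
gives $\E e^{\lambda Z_2}\le2$. By \eqref{eq:curvature} and \eqref{eq:Lambda-lower},
\begin{equation}\label{eq:stage2}
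\begin{aligned}
  R(\widehat f)&\le R(f)-\frac K2\Gamma_\vartheta(\widehat v)\\
  &\le R(f)+\ip{\nabla R(f)}{g_1-g_0}+\frac{Kk}{m}D^2+35\cdot2^{12}K\varepsilon+Z_2 .
\end{aligned}
\end{equation}

\paragraph{Combining the steps.}
Using \eqref{eq:curvature} once more,
\[
  \ip{\nabla R(f)}{g_1-g_0}\le R(g_1)-R(g_0)+16KD\sqrt\varepsilon
  \le R(g_1)-R(g_0)+\frac{D^2}{8K}+512K^3\varepsilon .
\]
Insert this and \eqref{eq:stage1} into \eqref{eq:stage2}. Since $Kk/m\le1/(8K)$, the
terms in $D^2$ have a non-positive sum. We are left with
\[
  R(\widehat f)-R(g_1)\le2^{18}K^3\varepsilon+Z_1+Z_2 .
\]
By the Cauchy--Schwarz inequality, $\E e^{\lambda(Z_1+Z_2)/2}\le2$. The estimator does
not depend on $g_1$, so we may let $R(g_1)$ tend to $\inf_{\cG}R$. As
$\lambda/2\ge n/(2^{11}K^3)$, we obtain
\begin{equation}\label{eq:mgf}
  \E\exp\Big(\frac{n}{2^{11}K^3}\big(\Ex_P(\widehat f,\cG)-2^{18}K^3\varepsilon\big)\Big)\le2 .
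\end{equation}
By convexity, \eqref{eq:mgf} remains true if $\widehat f$ is replaced by its average
over the auxiliary signs, so the estimator may be taken deterministic. Finally,
$k\ge n/c_1$ for $c_1=2^{15}K^4$, and the theorem follows from Markov's inequality.
\hfill$\qed$

\section{Proof of Proposition~\ref{prop:tool}}
\label{sec:proof-tool}

Hilbert space duality turns \eqref{eq:tool-hyp} into a single statistic whose second
moment is small under pure noise and whose mean is large under every weakened
alternative. That large mean may come from rare samples. We therefore square the
statistic and smooth it by resampling, after which it is large on typical samples.
The result is a probability density, and its successive conditional densities supply
the predictor.

Let $\rho=1/8$. For a function $\varphi$ on $\X\times\{\pm1\}$, let
$T\varphi=\rho\varphi+(1-\rho)Q_0\varphi$. On functions of $m$ observations, $T_m$
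denotes $T$ applied in every coordinate. The following lemma is a reverse
hypercontractive inequality in the sense of \citet{borell1982} and \citet{mossel2013}.
Such inequalities were used to smooth statistical tests by \citet{liu2020}. We prove
the form that we need.

\begin{lemma}\label{lem:reverse}
Let $F\ge0$ satisfy $\E_{Q_0^m}F^2=1$, and let $G=T_m(F^2)$. For every
$\vartheta\in\cB$,
\[
  \E_{Q_\vartheta^m}\big[G^{-1/2}\big]\cdot\E_{Q_{\rho\vartheta}^m}[F]\le1 .
\]
\end{lemma}

\begin{proof}
Consider first $m=1$. Let $W(x)=1-\rho+\rho x^2$ and $\psi=W^{-1/2}$, so that
$G^{-1/2}=\psi(F)$. We have $\psi(1)=1$, $\psi'(1)=-\rho$ and
\[
  \psi''(x)=-\rho W^{-3/2}+3\rho^2x^2W^{-5/2}\le2\rho(1-\rho)^{-3/2}\le\frac{1-\rho}{2}.
\]
Hence $\psi(x)+\rho x\le1+\rho+\frac{1-\rho}{4}(x-1)^2$. We also have
$Q_{\rho\vartheta}=\rho Q_\vartheta+(1-\rho)Q_0$, $Q_\vartheta\le2Q_0$ and
$Q_0F=1-\frac12Q_0(F-1)^2$. It follows that
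\[
  Q_\vartheta\psi(F)+Q_{\rho\vartheta}F
  \le1+\rho+\frac{1-\rho}{2}Q_0(F-1)^2+(1-\rho)Q_0F=2 .
\]
Two non-negative numbers with sum at most two have product at most one. This proves
the case $m=1$.

To tensorize, let $Z\sim Q_\vartheta$. Let $Z'$ equal $Z$ with probability $\rho$, and
let it be a fresh draw from $Q_0$ otherwise, so that $Z'\sim Q_{\rho\vartheta}$. For
$\varphi\ge0$, H\"older's inequality gives
$(Q_\vartheta\varphi)^3\le Q_\vartheta(\varphi^3G)\,(Q_\vartheta G^{-1/2})^2$.
Together with the case $m=1$, this shows that
\begin{equation}\label{eq:two-function}
  \E\big[\varphi(Z)^3F(Z')^2\big]\ge\big(\E\varphi(Z)\big)^3\big(\E F(Z')\big)^2 .
\end{equation}
By homogeneity and monotone convergence, \eqref{eq:two-function} holds for all
non-negative $\varphi$ and $F$. Applying it to one coordinate at a time extends it to
functions of $m$ independent pairs $(Z_i,Z_i')$.

For general $m$ we have $G\ge(1-\rho)^m$, so $\varphi=G^{-1/2}$ is bounded. For this
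choice, the left side of \eqref{eq:two-function} equals
$\E_{Q_\vartheta^m}G^{-1/2}$. Dividing by it completes the proof.
\end{proof}

\paragraph{Duality step.}
Let $\ip{\cdot}{\cdot}_0$ and $\|\cdot\|_0$ refer to $L_2(Q_0^m)$. Let
$L_\vartheta=\prod_{i\le m}(1+\rho\sigma_i\vartheta(x_i))$ be the density of
$Q_{\rho\vartheta}^m$. For any signal $\theta$,
\[
  \|\E L_\theta\|_0^2=\sum_{j=0}^m\binom mj\rho^{2j}\,\E\ip{\theta}{\theta'}^j\ge1 .
\]
Put $t=m/128$. For $j\le m/2$ we have $\binom mj\rho^{2j}\ge t^j/j!$, while
$\sum_{j>m/2}t^j/j!\le\sum_{j\ge1}(e/64)^j\le1$. By \eqref{eq:tool-hyp} and
\eqref{eq:moments},
\[
  \big(\E e^{\Lambda(\theta)}\big)^2\le\E e^{t\ip{\theta}{\theta'}}
  \le\|\E L_\theta\|_0^2+1\le2\|\E L_\theta\|_0^2 .
\]

A convex combination $\sum_i\alpha_ie^{-\Lambda(\vartheta_i)}L_{\vartheta_i}$ equals
$\E L_\theta/\E e^{\Lambda(\theta)}$, where $\theta$ takes the value $\vartheta_i$
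with probability proportional to $\alpha_ie^{-\Lambda(\vartheta_i)}$. Thus every
element of the closed convex hull of
$\{e^{-\Lambda(\vartheta)}L_\vartheta:\vartheta\in\cB\}$ has norm at least $1/\sqrt2$.

Let $F_0$ be the element of this hull with the smallest norm. It is non-negative, and
$\ip{F_0}{H}_0\ge\|F_0\|_0^2$ for every $H$ in the hull. So $F=F_0/\|F_0\|_0$ satisfies
$\E_{Q_{\rho\vartheta}^m}F\ge e^{\Lambda(\vartheta)}/\sqrt2$ for all
$\vartheta\in\cB$. By Lemma~\ref{lem:reverse}, the function $G=T_m(F^2)$ satisfies
\begin{equation}\label{eq:G}
  G>0,\qquad\E_{Q_0^m}G=1,\qquad
  \E_{Q_\vartheta^m}G^{-1/2}\le\sqrt2\,e^{-\Lambda(\vartheta)}
  \quad\text{for all }\vartheta\in\cB .
\end{equation}

\paragraph{Prediction step.}
As in \citet{yangbarron1999}, we factorize the density and average the resulting
predictors. Write $G=\prod_{i\le m}q_i(X_i,\sigma_i)$, where $q_i$ is the conditional
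density, with respect to $Q_0$, of the $i$-th observation given the earlier ones.
Decompose
\[
  \sqrt{q_i(x,\sigma)}=a_i(x)+\sigma u_i(x).
\]
Then $\|a_i\|^2+\|u_i\|^2=Q_0q_i=1$. Let $v_i$ be $u_i$ clipped to $[-1,1]$, and
define
\[
  \widehat v=\frac1m\sum_{i=1}^mv_i .
\]
Since $|\vartheta|\le1$, clipping does not decrease $\Gamma_\vartheta$. Therefore,
conditionally on the first $i-1$ observations,
\[
  Q_\vartheta\sqrt{q_i}=\ip{a_i}{1}+\ip{\vartheta}{u_i}
  \le\sqrt{1-\|u_i\|^2}+\ip{\vartheta}{u_i}
  \le1+\Gamma_\vartheta(u_i)\le e^{\Gamma_\vartheta(v_i)} .
\]
Concavity gives $m\Gamma_\vartheta(\widehat v)\ge\sum_i\Gamma_\vartheta(v_i)$. Taking
successive conditional expectations under $Q_\vartheta^m$, we find
$\E[G^{1/2}e^{-m\Gamma_\vartheta(\widehat v)}]\le1$. By the Cauchy--Schwarz inequality
and \eqref{eq:G},
\[
  \E\,e^{-m\Gamma_\vartheta(\widehat v)/2}
  \le\big(\E[G^{1/2}e^{-m\Gamma_\vartheta(\widehat v)}]\big)^{1/2}
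  \big(\E\,G^{-1/2}\big)^{1/2}\le2^{1/4}e^{-\Lambda(\vartheta)/2},
\]
which proves the proposition. \hfill$\qed$

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:proof-lower}

Fix $\mu\in\conv(\cG)$ and a signal $\theta$. We plant $\theta$ in the gradient of the
risk at an element of $\cG$. A good estimator must then correlate with $\theta$, and
the visibility of $\theta$ limits how large this correlation can be.

\paragraph{Construction step.}
Let $a=1/(4K)$. For $f\in\conv(\cG)$ and $\vartheta\in\cB$, let
$P_{f,\vartheta}\in\mathcal P(P_X)$ have labels in $\{y_+,y_-\}$, with the label $y_+$
occurring at $x$ with probability
\[
  q_{f,\vartheta}(x)=\frac{\ell'(f(x),y_-)+a\vartheta(x)}
  {\ell'(f(x),y_-)-\ell'(f(x),y_+)} .
\]
Under this distribution, $\nabla R(f)=-a\vartheta$. The denominator lies in
$[2/K,2K]$. Definition~\ref{dfn:loss} thus shows that $q_{f,\vartheta}$ and
$1-q_{f,\vartheta}$ are at least $1/(4K^2)$, and that
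$|q_{g,\vartheta}-q_{\mu,\vartheta}|\le\frac32K^2|g-\mu|$. Consequently
$\chi^2(P_{g,\vartheta}\,\|\,P_{\mu,\vartheta})\le18K^6\|g-\mu\|^2$, and
\begin{equation}\label{eq:chi}
  \mathrm{KL}(P^n_{g,\vartheta}\,\|\,P^n_{\mu,\vartheta})
  \le\log\big(1+\chi^2(P^n_{g,\vartheta}\,\|\,P^n_{\mu,\vartheta})\big)
  \le\frac{N}{24}\|g-\mu\|^2 .
\end{equation}
Put $u=\widehat f-\mu$ and define
\[
  W_\vartheta=\ip{\vartheta}{u}-\tfrac13\|u\|^2,\qquad
  \Phi(\vartheta)=\E_{P^n_{\mu,\vartheta}}\,e^{NW_\vartheta/2}.
\]
Expectations over the sample include any internal randomness of $\widehat f$.

\paragraph{Change of measure step.}
Fix $g\in\cG$ and let $h=g-\mu$. By \eqref{eq:curvature},
\[
  \Ex_{P_{g,\vartheta}}(\widehat f,\cG)\ge-a\ip{\vartheta}{u-h}+\frac1{2K}\|u-h\|^2 .
\]
Dividing by $a$ and using $\|u\|^2\le\frac54\|h\|^2+5\|u-h\|^2$, we get
\begin{equation}\label{eq:W}
  W_\vartheta\ge\ip{\vartheta}{h}-\tfrac5{12}\|h\|^2
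  -4K\,\Ex_{P_{g,\vartheta}}(\widehat f,\cG).
\end{equation}

In the first case of the theorem, the Donsker--Varadhan inequality and
\eqref{eq:chi} give
\[
  \log\Phi(\vartheta)\ge\frac N2\,\E_{P^n_{g,\vartheta}}W_\vartheta-\frac N{24}\|h\|^2 .
\]
In the second case, the event
$\{\Ex_{P_{g,\vartheta}}(\widehat f,\cG)\le\varepsilon\}$ has probability at least
$\delta$ under $P^n_{g,\vartheta}$. By the Cauchy--Schwarz inequality and
\eqref{eq:chi}, its probability under $P^n_{\mu,\vartheta}$ is at least
$\delta^2e^{-N\|h\|^2/24}$. In both cases, we apply \eqref{eq:W} and take the supremum
over $g$. With the convention $\delta=1$ in the first case, this gives
\begin{equation}\label{eq:Phi-lower}
  \log\Phi(\vartheta)\ge\frac N2\big(A_\mu(\vartheta)-4K\varepsilon\big)-2\log(1/\delta).
\end{equation}

\paragraph{Second moment step.}
Let $M_\vartheta=dP^n_{\mu,\vartheta}/dP^n_{\mu,0}$. A direct computation gives
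\[
  \E_{P^n_{\mu,0}}[M_\vartheta M_{\vartheta'}]=(1+\ip{\vartheta}{\omega\vartheta'})^n,
  \qquad\text{where}\quad
  \omega=\frac{a^2}{|\ell'(\mu,y_+)\,\ell'(\mu,y_-)|}\in[0,1].
\]
With $\tau=3N/4$ and $v=2u/3$, we have
$NW_\vartheta/2=\tau\ip{\vartheta}{v}-\frac\tau2\|v\|^2$. Fix the sample and the
output of the estimator. Apply \eqref{eq:cs} to the law of $\theta$ weighted by
$M_\theta$ and to the point mass at $v$. This gives
\[
  \E_\theta\big[M_\theta e^{NW_\theta/2}\big]
  \le\big(\E_{\theta,\theta'}\big[M_\theta M_{\theta'}e^{\tau\ip{\theta}{\theta'}}\big]\big)^{1/2}.
\]
Integrating with respect to $P^n_{\mu,0}$ and using Jensen's inequality, we obtain
\[
  \big(\E\,\Phi(\theta)\big)^2
  \le\E\big[(1+\ip{\theta}{\omega\theta'})^ne^{\tau\ip{\theta}{\theta'}}\big]
  \le\E\,e^{(n+\tau)\ip{\theta}{\theta'}}\le e^{NV_N(\theta)} .
\]
For the middle inequality, the kernel $1+\ip{\vartheta}{\omega\vartheta'}$ is positive
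semi-definite and is dominated by $e^{\ip{\vartheta}{\vartheta'}}$ in the
semi-definite order. By the Schur product theorem, products of such kernels preserve
this order. The last inequality holds because $n+\tau\le N$.

Thus $\E\log\Phi(\theta)\le\frac N2V_N(\theta)$. Comparing with \eqref{eq:Phi-lower},
\[
  \E A_\mu(\theta)-V_N(\theta)\le4K\varepsilon+\frac{4\log(1/\delta)}{N}.
\]
Taking the supremum over $\mu$ and $\theta$ proves both parts. \hfill$\qed$

{\footnotesize
\begin{thebibliography}{99}
\bibitem[Aden-Ali et al.(2023)]{adenali2023}
I.~Aden-Ali, Y.~Cherapanamjeri, A.~Shetty, and N.~Zhivotovskiy.
Optimal PAC bounds without uniform convergence. In \emph{FOCS}, 2023.

\bibitem[Audibert(2007)]{audibert2007}
J.-Y.~Audibert. Progressive mixture rules are deviation suboptimal.
In \emph{Advances in Neural Information Processing Systems 20}, 2007.

\bibitem[Banaszczyk(1995)]{banaszczyk1995}
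W.~Banaszczyk. Inequalities for convex bodies and polar reciprocal lattices in $\R^n$.
\emph{Discrete \& Computational Geometry}, 13, 1995.

\bibitem[Bartl and Mendelson(2025)]{bartl2025}
D.~Bartl and S.~Mendelson. Do we really need the Rademacher complexities?
arXiv preprint, 2025.

\bibitem[Bartlett et al.(2005)]{bartlett2005}
P.~L.~Bartlett, O.~Bousquet, and S.~Mendelson. Local Rademacher complexities.
\emph{Annals of Statistics}, 33(4), 2005.

\bibitem[Ben-David et al.(2008)]{bendavid2008}
S.~Ben-David, T.~Lu, and D.~P\'al. Does unlabeled data provably help? Worst-case
analysis of the sample complexity of semi-supervised learning. In \emph{COLT}, 2008.

\bibitem[Birg\'e(1983)]{birge1983}
L.~Birg\'e. Approximation dans les espaces m\'etriques et th\'eorie de l'estimation.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 65, 1983.

\bibitem[Borell(1982)]{borell1982}
C.~Borell. Positivity improving operators and hypercontractivity.
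\emph{Mathematische Zeitschrift}, 180, 1982.

\bibitem[Dai et al.(2012)]{dai2012}
D.~Dai, P.~Rigollet, and T.~Zhang. Deviation optimal learning using greedy
$Q$-aggregation. \emph{Annals of Statistics}, 40(3), 2012.

\bibitem[Dughmi et al.(2024)]{dughmi2024}
S.~Dughmi, Y.~H.~Kalayci, and G.~York. Is transductive learning equivalent to PAC
learning? arXiv:2405.05190, 2024.

\bibitem[Goldman et al.(1995)]{goldman1995}
S.~A.~Goldman, M.~J.~Kearns, and R.~E.~Schapire. On the sample complexity of weakly
learning. \emph{Information and Computation}, 117(2), 1995.

\bibitem[H{\o}gsgaard et al.(2026)]{hogsgaard2026}
M.~M.~H{\o}gsgaard, P.~Rebeschini, and T.~Wegel. Aggregation with exponential weights
is optimal in expectation. arXiv:2607.02247, 2026.

\bibitem[Ingster and Suslina(2003)]{ingster2003}
Yu.~I.~Ingster and I.~A.~Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under
Gaussian Models}. Springer, 2003.

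\bibitem[Kanade et al.(2022)]{kanade2022}
V.~Kanade, P.~Rebeschini, and T.~Va\v{s}kevi\v{c}ius. Exponential tail local
Rademacher complexity risk bounds without the Bernstein condition.
arXiv:2202.11461, 2022.

\bibitem[Koltchinskii(2006)]{koltchinskii2006}
V.~Koltchinskii. Local Rademacher complexities and oracle inequalities in risk
minimization. \emph{Annals of Statistics}, 34(6), 2006.

\bibitem[Kothari and Livni(2018)]{kothari2018}
P.~K.~Kothari and R.~Livni. Improper learning by refuting. In \emph{ITCS}, 2018.

\bibitem[Le~Cam(1973)]{lecam1973}
L.~Le~Cam. Convergence of estimates under dimensionality restrictions.
\emph{Annals of Statistics}, 1(1), 1973.

\bibitem[Lecu\'e and Mendelson(2013)]{lecuemendelson2013}
G.~Lecu\'e and S.~Mendelson. On the optimality of the aggregate with exponential
weights for low temperatures. \emph{Bernoulli}, 19(2), 2013.

\bibitem[Lecu\'e and Rigollet(2014)]{lecuerigollet2014}
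G.~Lecu\'e and P.~Rigollet. Optimal learning with $Q$-aggregation.
\emph{Annals of Statistics}, 42(1), 2014.

\bibitem[Ledoux and Talagrand(1991)]{ledoux1991}
M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[Liang et al.(2015)]{liang2015}
T.~Liang, A.~Rakhlin, and K.~Sridharan. Learning with square loss: Localization
through offset Rademacher complexity. In \emph{COLT}, 2015.

\bibitem[Liu et al.(2020)]{liu2020}
J.~Liu, R.~van Handel, and S.~Verd\'u. Second-order converses via reverse
hypercontractivity. \emph{Mathematical Statistics and Learning}, 2, 2020.

\bibitem[Mathiasen et al.(2026)]{mathiasen2026}
M.~E.~Mathiasen, J.~Qian, and N.~Zhivotovskiy. An optimal agnostic PAC algorithm.
arXiv:2608.06363, 2026.

\bibitem[Mendelson(2019)]{mendelson2019}
S.~Mendelson. An unrestricted learning procedure. \emph{Journal of the ACM}, 66(6), 2019.

\bibitem[Mossel et al.(2013)]{mossel2013}
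E.~Mossel, K.~Oleszkiewicz, and A.~Sen. On reverse hypercontractivity.
\emph{Geometric and Functional Analysis}, 23, 2013.

\bibitem[Mourtada et al.(2023)]{mourtada2023}
J.~Mourtada, T.~Va\v{s}kevi\v{c}ius, and N.~Zhivotovskiy. Local risk bounds for
statistical aggregation. In \emph{COLT}, 2023.

\bibitem[Rakhlin et al.(2017)]{rakhlin2017}
A.~Rakhlin, K.~Sridharan, and A.~B.~Tsybakov. Empirical entropy, minimax regret and
minimax risk. \emph{Bernoulli}, 23(2), 2017.

\bibitem[Tsybakov(2003)]{tsybakov2003}
A.~B.~Tsybakov. Optimal rates of aggregation. In \emph{COLT}, 2003.

\bibitem[Vadhan(2017)]{vadhan2017}
S.~Vadhan. On learning vs. refutation. In \emph{COLT}, 2017.

\bibitem[Yang and Barron(1999)]{yangbarron1999}
Y.~Yang and A.~Barron. Information-theoretic determination of minimax rates of
convergence. \emph{Annals of Statistics}, 27(5), 1999.
\end{thebibliography}}

\appendix
\section{Deferred Proofs}
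\label{app}

\subsection{Proof of Theorem~\ref{thm:unlabeled}}
\label{app:unlabeled}

We treat the observed inputs, together with the test point, as a known population. To
pass to the risk under $P$, we use the forward and reverse martingale argument of
\citet{adenali2023}, in the agnostic form of \citet{dughmi2024}.

Let $\mathcal A_\nu$ be the deterministic estimator of Theorem~\ref{thm:upper} for the
input distribution $\nu$. Let $N=n^2$. Let $Z_i=(X_i,Y_i)$, $i\le2N$, be independent
with law $P$, with only the first $n$ labels observed. For $N<t\le2N$, let $f_t(x)$ be
the value at $x$ of $\mathcal A_\nu(S_n)$, where $\nu$ is the empirical measure of
$X_1,\dots,X_{t-1},x$. Our estimator is $\widehat f=N^{-1}\sum_tf_t$.

Fix $g\in\cG$ with $R(g)\le\inf_{\cG}R+1/n$. Let $P_t$ be the empirical measure of
$Z_1,\dots,Z_t$, and let $\nu_t$ be its input distribution. Define
\[
  d_{t,j}=\ell\big(\mathcal A_{\nu_t}(S_n)(X_j),Y_j\big)-\ell(g(X_j),Y_j),\qquad
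  D_t=\frac1{t-n}\sum_{j=n+1}^td_{t,j},
\]
and note that $|d_{t,j}|\le2K$. By convexity,
\begin{equation}\label{eq:three}
  R(\widehat f)-R(g)\le\frac1N\sum_t\big(R(f_t)-R(g)-d_{t,t}\big)
  +\frac1N\sum_t(d_{t,t}-D_t)+\frac1N\sum_tD_t .
\end{equation}

Since $f_t(X_t)=\mathcal A_{\nu_t}(S_n)(X_t)$, the terms of the first sum are
martingale differences. For the second sum, let $\mathcal F_t$ be generated by $S_n$,
the multiset $\{Z_{n+1},\dots,Z_t\}$ and $Z_{t+1},\dots,Z_{2N}$. These
$\sigma$-fields decrease with $t$. The variable $d_{t,t}-D_t$ is
$\mathcal F_{t-1}$-measurable, and by exchangeability it has mean zero given
$\mathcal F_t$. By the Azuma--Hoeffding inequality, each of the first two averages in
\eqref{eq:three} is at most $4K\sqrt{2\log(3/\delta)}/n$ with probability at least
$1-\delta/3$.

Conditionally on $P_t$, the sample $S_n$ is drawn without replacement from $t$ points.
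A sample drawn with replacement has distinct indices with probability at least
$1-n^2/(2t)\ge1/2$. Hence \eqref{eq:mgf}, applied to $P_t$, holds for $S_n$ with $4$ in
place of $2$. Moreover,
\[
  \Ex_{P_t}(\mathcal A_{\nu_t}(S_n),\cG)\ge\frac1t\sum_{j\le t}d_{t,j}
  \ge D_t-\frac{4K}{n}.
\]
It follows that $\E e^{n(D_t-\bar\varepsilon)/c}\le4$, where
$\bar\varepsilon\lesssim\overline\capa_{n/c_1}(\cG)+1/n$ does not depend on $t$. By
convexity the same bound holds for $N^{-1}\sum_tD_t$. Markov's inequality and a union
bound complete the proof. \hfill$\qed$

\subsection{Proof of Proposition~\ref{prop:widths}}
\label{app:widths}

Let $E_j$ be the approximating subspaces. Let $\Pi_j$ project onto the orthogonal
complement of $E_0+\dots+E_{j-1}$ in $E_0+\dots+E_j$, so that its rank is at most
$2^j$. Let $h=g-\mu$ with $g\in\cG$ and $\mu\in\conv(\cG)$. For $j\ge1$, the distance
from $h$ to $E_{j-1}$ is at most $\beta_j=2B\,2^{-(j-1)/p}$.

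Choose $j_0\ge0$ with $2^{j_0}\asymp n^{p/(p+2)}$. Let $s_j=\frac12$ for $j\le j_0$,
and $s_j=\frac12\,2^{-(j-j_0)(p+2)/(3p)}$ for $j>j_0$. For any $J\ge j_0$ and
$\vartheta\in\cB$,
\begin{align*}
  \Gamma_\vartheta(h)&\le\sum_{j\le j_0}\frac12\|\Pi_j\vartheta\|^2
  +\sum_{j_0<j\le J}\beta_j\|\Pi_j\vartheta\|+\beta_{J+1}\\
  &\le\sum_{j\le J}s_j\|\Pi_j\vartheta\|^2
  +\sum_{j_0<j\le J}\frac{\beta_j^2}{4s_j}+\beta_{J+1}.
\end{align*}
For $j>j_0$, both $\beta_j^2/s_j$ and $s_j^22^j/n$ are of order
$n^{-1/3}2^{j(p-4)/(3p)}$. Lemma~\ref{lem:quadratic} therefore gives
\[
  \capa_n\lesssim n^{-2/(p+2)}+n^{-1/3}\sum_{j_0<j\le J}2^{j(p-4)/(3p)}+2^{-J/p}.
\]
For $p<4$, let $J\to\infty$. For $p>4$, take $2^J\asymp n^{p/(p-1)}$. This proves the
upper bound. It applies to a H\"older ball for every $P_X$, by piecewise polynomial
approximation in the supremum norm.

For the lower bound, let $P_X$ be uniform and divide $[0,1]^d$ into $M$ equal cubes.
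Place on the $i$-th cube a rescaled copy $\varphi_i$ of a fixed smooth bump, with
$|\varphi_i|\le1$ and $\|\varphi_i\|^2=c_0/M$, where $0<c_0\le1$. For a suitable
$\beta\asymp M^{-1/p}$ with $\beta\le\frac12$, the ball contains
$\beta\sum_i\sigma_i\varphi_i$ for every choice of signs.

Take $\mu=0$ and $\theta=b\sum_i\sigma_i\varphi_i$, with independent random signs and
$0<b\le1$. Since $\log\cosh x\le x^2/2$,
\[
  \capa_n\ge c_0\Big(b\beta-\frac{\beta^2}{2}-\frac{nb^4}{2M}\Big).
\]
First take $b=\beta$, with $M\asymp n^{p/(p+2)}$ large enough that $n\beta^2\le M/2$.
This gives $\capa_n\gtrsim n^{-2/(p+2)}$. For $p>4$, take $b=1$, with
$M\asymp n^{p/(p-1)}$ large enough that $n/M\le\beta/2$. This gives
$\capa_n\gtrsim n^{-1/(p-1)}$. \hfill$\qed$

\subsection{Proof of Proposition~\ref{prop:separation}}
\label{app:separation}

Let $\beta=n^{-5/6}/2$, let $q\ge2n/\beta$ be a prime, and let $\X=\mathbb F_q^2$. For
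a polynomial $u$ over $\mathbb F_q$ of degree at most $n$, let $C_u\subset\X$ be its
graph. Let $\cG$ consist of the functions
$g_u=\beta(\mathbf 1_{C_u}-\mathbf 1_{C_{u+1}})$.

We begin with the second property. Define $P_u$ by drawing $z\in\mathbb F_q$ and
$Y\in\{\pm1\}$ uniformly and independently, and setting
$X=(z,u(z)+\mathbf 1\{Y=-1\})$. Then $R(g_u)=(1-\beta)^2$. Now draw $u$ uniformly.
With probability at least $1-n/q$, the first coordinate $z$ of a test point does not
occur in the sample. In that case $u(z)$ is uniform and independent of the sample and
of $Y$, so $Y$ is independent of $(S_n,X)$. The expected excess risk of any
estimator, averaged over $u$, is therefore at least $1-n/q-(1-\beta)^2\ge\beta$.

For the first property, fix $P_X$ and let $r=\lceil n^{1/6}\rceil$. Let $H$ be the set
of points of mass greater than $1/(4r^2n)$, so that $|H|\le4r^2n$. Call a graph
\emph{large} if $P_X(C_u\setminus H)\ge1/r$. Distinct graphs share at most $n$ points.
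If there were $2r$ large graphs, their union would have mass at least
$2-\binom{2r}{2}/(4r^2)>1$. So there are fewer than $2r$ of them.

Let $\Pi$ project onto the span of the indicators of the points of $H$ and of the
large graphs. Its rank is at most $6r^2n$. In the definition of $g_u$, intersect each
graph that is not large with $H$. The resulting function lies in the range of $\Pi$,
is bounded by $\beta$, and is within $2\beta/r$ of $g_u$ in $L_1(P_X)$. The same holds
for convex combinations. Hence, for $s\in(0,\frac12]$,
\[
  A_\mu(\vartheta)\le2\beta\|\Pi\vartheta\|+\frac{4\beta}{r}
  \le s\|\Pi\vartheta\|^2+\frac{\beta^2}{s}+\frac{4\beta}{r}.
\]
Lemma~\ref{lem:quadratic} gives $\capa_t\le4s^2r^2n/t+\beta^2/s+4\beta/r$. With
$s=n^{-2/3}/2$, this is at most a constant times $1/t$ for all $t\le n$.
\hfill$\qed$

\end{document}
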